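\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\db}{\bar\partial}
\newcommand{\uG}{\underline{\Gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
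\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title{Local Cohomology of Twistor Modules and the Optimal Range for Hodge Theory on Open Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a complex manifold obtained by removing an analytic subset of codimension at least $c\ge2$ from a compact complex space in Fujiki's class. We prove the $\partial\db$-lemma on $U$ in all degrees $k\le c-1$, with coefficients in an arbitrary harmonic bundle and with no growth conditions. This extends theorems of Ohsawa, Arapura and Hiatt, which treat constant coefficients or variations of Hodge structure in degrees $k\le c-2$. We also show that the range is optimal, and we determine exactly which differentials of the Hodge--de Rham spectral sequence of $U$ are forced to vanish, on every page and in every bidegree.
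\end{abstract}

\maketitle

\section*{Introduction}

Suppose $V$ is a harmonic bundle on a complex manifold $U$, with underlying local system $L$. Its flat connection has a decomposition $D=D'+D''$, which for the trivial bundle is $d=\partial+\db$ (see Section \ref{s2}). Every polarized complex variation of Hodge structure is a harmonic bundle. When $U$ is quasi-projective, every semisimple local system underlies one \cite{JZ}, \cite{Mo07}. If $A^k$ is the space of all smooth $V$-valued $k$-forms on $U$, then we have the de Rham, Dolbeault and Bott--Chern groups
$$H^k(U,L)=H^k(A^\bullet,D),\qquad H^k_{Dol}(U,V)=H^k(A^\bullet,D''),\qquad H^k_{BC}(U,V)=\frac{A^k\cap\ker D'\cap\ker D''}{D'D''A^{k-2}}.$$
The third group maps naturally to the other two. On a compact K\"ahler manifold both maps are isomorphisms \cite{Si92}. This is the $\partial\db$-lemma, and it implies the Hodge decomposition.

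Now let $U=X\setminus S$, where $X$ is compact and possibly singular, and $S$ has codimension $c$. For constant coefficients and $X$ K\"ahler, T. Ohsawa \cite{Oh} proved that
\begin{equation}\label{old}
H^k(U,\C)\cong\bigoplus_{p+q=k}H^q(U,\Omega^p_U)\quad\text{for }k\le c-2,
\end{equation}
together with Hodge symmetry. Algebraic proofs for projective $X$ were given by D. Arapura \cite{Ar} and by I. Bauer and S. Kosarew \cite{BK}. For projective $X$, S. Hiatt \cite[Thms. 0.2 and 0.3]{Hi} extended \eqref{old} to polarized variations of $\mathbb Q$-Hodge structure. He also showed that $H^{c-1}(U,L)$ is pure, by identifying it with intersection cohomology. However, his description of the Hodge structure in terms of $U$ itself stops in degree $c-2$. The local vanishing theorems behind these results were developed further in \cite{AH}; see also \cite{KS}. In degree $c-1$, D. van Straten and J. Steenbrink \cite{SvS} showed that closed holomorphic forms extend to the resolution of an isolated singularity.

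The first objective of this paper is to reach degree $c-1$ for forms of every type, and to remove the restrictions on the space and on the coefficients. Recall that Fujiki's class $\mathcal C$ contains all complete varieties and all compact K\"ahler spaces.

\begin{thm}[Thm. \ref{main}]\label{A}
Let $X$ be an irreducible reduced compact complex space in class $\mathcal C$. Let $S\subset X$ be a closed analytic subset of codimension at least $c$, where $2\le c\le\dim X$, and assume $U=X\setminus S$ is smooth. For every harmonic bundle $V$ on $U$:
\begin{enumerate}
\item the map $H^k_{BC}(U,V)\to H^k(U,L)$ is an isomorphism for $k\le c-1$;
\item the map $H^k_{BC}(U,V)\to H^k_{Dol}(U,V)$ is an isomorphism for $k\le c-2$ and injective for $k=c-1$.
\end{enumerate}
\end{thm}

Nothing is assumed about the behavior of $V$, or of the forms, near $S$. For variations of Hodge structure the theorem takes the following form.

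\begin{cor}[Cor. \ref{vhs}]\label{B}
Suppose in addition that $V$ is a polarized complex variation of Hodge structure of weight $w$. Let $H^{p,q}\subset H^k(U,L)$ consist of the classes of closed forms of total type $(p,q)$. If $k\le c-1$, then
$$H^k(U,L)=\bigoplus_{p+q=k+w}H^{p,q}\quad\text{and}\quad \HH^k\big(U,F^p(\Omega^\bullet_U\otimes L)\big)\xrightarrow{\ \sim\ }\bigoplus_{a\ge p}H^{a,k+w-a}.$$
The natural map $H^{p,q}\to\HH^k(U,Gr^p_F(\Omega_U^\bullet\otimes L))$ is an isomorphism for $k\le c-2$ and injective for $k=c-1$.
\end{cor}

In the algebraic category, the statement about the Hodge filtration requires neither smoothness nor purity.

\begin{thm}[Thm. \ref{mhm}]\label{C}
Let $X$ be a projective variety, $S\subset X$ a closed subset of dimension $n_S$, and $M$ any mixed Hodge module on $U=X\setminus S$. For $i\le -n_S-1$ and every $p$, restriction gives an isomorphism
$$F_pH^i(U,M)\xrightarrow{\ \sim\ }\HH^i(U,F_pDR(M)).$$
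\end{thm}

The second objective is to decide what survives outside this range. One might hope that the spectral sequence $E_1^{p,q}=H^q(U,\Omega^p_U)\Rightarrow H^{p+q}(U,\C)$ still degenerates in some other bidegrees, or at some later page. We show that every differential which is not excluded by \eqref{old} or by dimension does occur.

\begin{thm}[Thm. \ref{sharp}]\label{D}
Fix $2\le c\le n$, $r\ge1$ and integers $p,q$. There is an $n$-dimensional manifold $U$ as in Theorem \ref{A} on which $d_r:E_r^{p,q}\to E_r^{p+r,q-r+1}$ is nonzero if and only if
$$p+q\ge c-1,\qquad 0\le p\le n-r,\qquad r-1\le q\le n-1.$$
In that case $X$ can be taken to be projective.
\end{thm}

The case $r=1$ already shows that none of the bounds in Theorem \ref{A} can be raised.

As in \cite{Ar} and \cite{Hi}, the proof of Theorem \ref{A} rests on the vanishing of local cohomology. We apply it to the whole family $D''+\lambda D'$, which lives on $X\times\C$. The obstruction to extending this family of classes across $S\times\C$ turns out to be concentrated over isolated values of $\lambda$. It is therefore supported in codimension $c+1$, and this accounts for the extra degree. The main external input is the theory of twistor $\mathcal D$-modules of C. Sabbah and T. Mochizuki. The results we take from it are listed in Section \ref{s2}. Sections \ref{s5} and \ref{s6} use no twistor modules.

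\section{Local Cohomology}\label{s1}

\begin{set}\label{set}
Let $X$, $S$, $c$ and $j:U\hookrightarrow X$ be as in Theorem \ref{A}, and let $n=\dim X$. Normalization does not change $U$, so we assume $X$ is normal. By Hironaka's theorems there are projective modifications
$$Y'\xrightarrow{\ g\ }Y\xrightarrow{\ f\ }X$$
with the following properties. The spaces $Y$ and $Y'$ are smooth, $f$ is an isomorphism over $U$, the manifold $Y'$ is K\"ahler, and $E=f^{-1}(S)_{red}$ and $E'=g^{-1}(E)_{red}$ are simple normal crossing divisors. Put $U'=Y'\setminus E'$. If $X$ is K\"ahler, one may take $Y'=Y$. We use the analytic topology except in Section \ref{s5}.
\end{set}

\begin{nota}
For any space $W$, let $\pi:W\times\C\to\C$ be the projection, and let $\lambda$ be the coordinate on $\C$. We write $\uG_Z$ for the sheaf of sections with support in $Z$, and $\cH^i_Z$ for its derived functors.

Suppose $W$ is a manifold of dimension $m$. Then $\cR=\cR_W$ denotes the sheaf of differential operators on $W\times\C$ generated by $\cO$ and $\lambda\Theta_W$. A left $\cR$-module $\cM$ has a de Rham complex
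$$DR(\cM)=[\cM\to\cM\otimes\Omega^1_W\to\cdots\to\cM\otimes\Omega^m_W][m].$$
In local coordinates this is the Koszul complex of the operators $\lambda\partial_i$. It is a complex of $\pi^{-1}\cO_\C$-modules. We call a coherent module $\cM$ \emph{Cohen--Macaulay} if $\mathcal Ext^i_\cR(\cM,\cR)=0$ for $i\ne m$.
\end{nota}

\begin{prop}\label{depth}
If $\cM$ is a Cohen--Macaulay $\cR_W$-module and $Z\subset W\times\C$ is a closed analytic subset, then
$$\cH^i_Z(DR(\cM))=0\quad\text{for }i\le-\dim Z.$$
\end{prop}

\begin{proof}
The question is local. Locally, coherent $\cR$-modules have finite free resolutions, by the usual argument with good filtrations. Let $\cN=\mathcal Ext^m_\cR(\cM,\cR)$, and let $\omega$ be the right module $\cR/\sum\lambda\partial_i\cR\cong\cO_{W\times\C}$. Then
$$DR(\cM)\simeq\omega\otimes^{\mathbf L}_\cR\cM\simeq\bR\cH om_{\cR}(\cN,\omega)[m].$$
A free resolution of $\cN$ represents the right side by a bounded complex in degrees $\ge-m$, whose terms are finite sums of copies of $\cO_{W\times\C}$. By Scheja's theorem \cite{Sch}, $\cH^b_Z(\cO_{W\times\C})=0$ for $b<m+1-\dim Z$. The proposition follows from the hypercohomology spectral sequence.
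\end{proof}

\section{Harmonic Bundles and Twistor Modules}\label{s2}

\subsection*{The Twistor Complex}
Let $(V,\db_V,\theta)$ be a Higgs bundle with a Hermitian metric. Let $\partial_V+\db_V$ be the Chern connection and $\theta^\dagger$ the adjoint of $\theta$. Set
$$D''=\db_V+\theta,\qquad D'=\partial_V+\theta^\dagger.$$
The bundle is \emph{harmonic} if $D=D'+D''$ is flat. In that case $D'$ and $D''$ anticommute and have square zero, and $\partial_V\theta=0$.

Regard $A^k$ as a Fr\'echet space. Let $\cA^k$ be the sheaf on $\PP^1$ of $A^k$-valued holomorphic functions of $\lambda$ with a pole of order at most $k$ at $\infty$. We define
$$\cA=(\cA^\bullet,\,D''+\lambda D'),\qquad \cG^k=\cH^k(\cA).$$
We will use three properties of this complex.

First, let $\cV$ be the holomorphic bundle on $U\times\C$ defined by $\db_V+\lambda\theta^\dagger$. It is an $\cR_U$-module by means of $\lambda\partial_V+\theta$, and the Dolbeault resolution gives $\cA|_\C\simeq\bR\pi_*DR(\cV)[-n]$. The derived fibers of $\cA$ at $\lambda=1$ and $\lambda=0$ are $(A^\bullet,D)$ and $(A^\bullet,D'')$.

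Second, if $\lambda\ne0$, multiplication by $\lambda^{-p}$ on $(p,q)$-forms turns $D''+\lambda D'$ into a flat connection. So on $U\times\C^*$ the complex $DR(\cV)[-n]$ resolves a locally free $\pi^{-1}\cO$-module $\cL$. Since $U$ has the homotopy type of a finite complex, the sheaves $\cG^k$ are coherent on $\C^*$.

Third, the conjugate bundle $\overline V$ is harmonic, and conjugation exchanges $D'$ and $D''$. The map $u(\lambda)\mapsto\lambda^k\,\overline{u(1/\bar\lambda)}$ on $\cA^k$ identifies the complex for $V$ near $\infty$ with the complex for $\overline V$ near $0$.

\subsection*{Tameness}
The bundle $V$ is \emph{tame} on $(Y,E)$ if the coefficients $\sigma_i\in H^0(U,S^i\Omega^1_U)$ of the characteristic polynomial of $\theta$ extend to sections of $S^i\Omega^1_Y(\log E)$. It has \emph{nilpotent residues} if, in addition, the eigenvalues of $\theta$ have zero residue along each component of $E$. These conditions are automatic in our setting. The key point is the extension of closed $1$-forms, as in \cite{SvS}.

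\begin{lemma}\label{tame}
Every harmonic bundle on $U$ is tame with nilpotent residues on $(Y,E)$. The same holds for its pullback on $(Y',E')$.
\end{lemma}

\begin{proof}
Since $X$ is normal and $c\ge2$, each $\sigma_i$ extends to a section of the double dual of $f_*S^i\Omega^1_Y$. Hence $\sigma_i$ is meromorphic on $Y$. Let $N$ be the rank of $V$, and let $\Sigma\subset(T^*U)^{\oplus N}$ be the set of tuples with $\prod(\tau-\alpha_i)=\det(\tau-\theta)$. Because $\theta\wedge\theta=0$, the map $\Sigma\to U$ is finite and surjective. The equations of $\Sigma$ are meromorphic on $Y$, so its closure in the projective completion of $(T^*Y)^{\oplus N}$ is analytic.

Choose a component of the closure which dominates $Y$, and a K\"ahler resolution $\tilde Y$ of this component which also dominates $Y'$. Let $\tilde Y\to\tilde X\to X$ be the Stein factorization. Let $\tilde U\subset\tilde X$ be the open set lying above $U$ over which $\tilde Y\to\tilde X$ is an isomorphism. Its complement has codimension at least two, and the $\alpha_i$ are holomorphic $1$-forms on $\tilde U$.

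These forms are closed. Indeed, near a general point an eigenvalue $\alpha$ of multiplicity $\mu$ satisfies $\mu\alpha=\tr(\Pi\theta)$, where $\Pi$ is the projector onto its generalized eigenspace. Since $\partial_V\theta=0$, we get $\mu\,d\alpha=\tr(\partial_V\Pi\wedge\theta)$. This trace is zero, because $\theta$ is block diagonal with respect to $\Pi$ and $\partial_V\Pi$ is off-diagonal.

Plurisubharmonic functions on a normal space extend across analytic sets of codimension two \cite{GR}. Thus every pluriharmonic function on $\tilde U$ is constant. By the $\partial\db$-lemma for currents on $\tilde Y$, it follows that the classes of the prime divisors contained in $\tilde Y\setminus\tilde U$ are linearly independent. Hence $H^1(\tilde Y,\C)\to H^1(\tilde U,\C)$ is surjective, and we can write
$$\alpha_i=\beta+\bar\gamma+du,$$
with $\beta,\gamma$ holomorphic on $\tilde Y$. The function $u$ is pluriharmonic, so it is constant. Therefore $\alpha_i=\beta$ is holomorphic on $\tilde Y$.

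Finally, take a component of $E$ and a divisor of $\tilde Y$ dominating it. At a general point of this divisor, the map to $Y$ has the form $(w_1,\dots,w_n)\mapsto(w_1^e,w_2,\dots,w_n)$, and it identifies the logarithmic cotangent bundles. So the eigenvalues are logarithmic with zero residue at the general point of the component. Hartogs' theorem then extends the $\sigma_i$ to all of $Y$. The same argument applies to $Y'$.
\end{proof}

\subsection*{Twistor Modules}
Let $MTM(W)$ be the abelian category of graded polarizable mixed twistor $\mathcal D$-modules on a complex manifold $W$ \cite{Mo15}. An object $\cT$ is an $\cR$-triple with a weight filtration. The covariant component $\cM$ of the triple is the \emph{underlying module}, and it is an exact functor of $\cT$. On a point one obtains mixed twistor structures \cite{Si97}. These are filtered vector bundles on $\PP^1$ whose $w$th graded piece is a sum of copies of $\cO(w)$, and $\cM$ is the restriction to $\C$. Kernels and cokernels of morphisms of mixed twistor structures are again mixed twistor structures. We write $a$ for the map to a point. The following are the results we need.

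\begin{enumerate}
\item[(T1)] The module $\cM$ is coherent, flat over $\cO_\C$, and Cohen--Macaulay. The functor $\Xi(\cT)=\cM/(\lambda-1)\cM$ to holonomic $\mathcal D_W$-modules is exact and faithful \cite[\S7.2 and Thm. 13.3.1]{Mo15}.

\item[(T2)] If $p$ is projective, the direct images $p^i_\dagger\cT$ are mixed twistor modules, and they commute with $\Xi$ \cite[\S7.2]{Mo15}. For any proper $p$ one has $DR(p_\dagger\cM)\simeq\bR p_*DR(\cM)$.

\item[(T3)] Polarizable pure modules decompose by strict support. The regular ones of a given weight with strict support $Z$ correspond, by restriction, to tame harmonic bundles defined generically on $Z$. Their projective direct images are again regular, polarizable and pure, and satisfy the relative hard Lefschetz theorem. If the harmonic bundle has nilpotent residues, then $DR\circ\Xi$ takes the strict support summands of these direct images to intersection complexes \cite[Thm. 6.1.1]{Sab}, \cite[Ch. 19]{Mo07}.

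\item[(T4)] Let $\cT$ be the pure module of a tame harmonic bundle with nilpotent residues on $(Y,E)$, and let $\rho:U\hookrightarrow Y$ be the inclusion. There is a morphism $\cT\to\cT[*E]$ in $MTM(Y)$ which is an isomorphism over $U$. The graded pieces of $\cT[*E]$ are regular, and $DR\circ\Xi$ takes this morphism to $IC_Y(L)\to\bR\rho_*L[n]$ \cite[Ch. 5, \S11.2 and \S14.1]{Mo15}. (Nilpotency of the residues makes $\lambda=1$ a generic value in Mochizuki's sense.)

\item[(T5)] Let $\cT$ be the pure module of weight $n$ of a tame harmonic bundle on the complement of a simple normal crossing divisor in a compact K\"ahler $n$-fold. Let $H$ be the space of $L^2$ harmonic $k$-forms for a K\"ahler metric of Poincar\'e type. Then $H$ is finite dimensional, it is killed by $D'$ and $D''$, and $a_\dagger^{k-n}\cT\cong H\otimes\cO_{\PP^1}(k)$. This isomorphism is compatible with restriction to the complement of the divisor \cite[Thms. 1.2 and 1.6, and \S1.2.4]{Mo22}.
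\end{enumerate}

The manifold $Y$ need not be K\"ahler, so we need the following consequence. For Hodge modules, compare \cite{SaK}.

\begin{lemma}\label{fujiki}
If $\cT\in MTM(Y)$ has regular graded pieces, then $a^i_\dagger\cT$ is a mixed twistor structure, functorially in $\cT$.
\end{lemma}

\begin{proof}
First suppose $\cT$ is pure of weight $w$ with strict support $Z$. Subvarieties of $Y$ are in class $\mathcal C$. So there is a projective resolution $p:Z'\to Z\subset Y$, with $Z'$ K\"ahler, such that the harmonic bundle of $\cT$ is defined and tame off a simple normal crossing divisor. Let $\cT'$ be the corresponding module of weight $w$ on $Z'$. By (T3), $\cT$ is a direct summand of $p^0_\dagger\cT'$.

The relative hard Lefschetz theorem implies that the Leray spectral sequence $a^i_\dagger p^b_\dagger\cT'\Rightarrow a_\dagger^{i+b}\cT'$ degenerates. It also gives Deligne's splitting of the Leray filtration, which exists in any abelian category \cite{De94}, \cite{dC}, and in particular for $\cR$-triples. Hence $a^i_\dagger\cT$ is a direct summand of $a^i_\dagger\cT'$. By (T5) it is pure of weight $w+i$.

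In general, use the spectral sequence of the weight filtration. The terms of $E_1$ are pure and $d_1$ preserves weights, so the terms of $E_2$ are pure. The later differentials lower the weight, and therefore vanish.
\end{proof}

\section{A Vanishing Theorem along the Twistor Line}\label{s3}

We keep Setting \ref{set} and fix a harmonic bundle $V$ on $U$. By Lemma \ref{tame} and (T4) we have a morphism $\cT\to\cT[*E]$ on $Y$, with underlying modules $\cM\to\cM[*E]$. Put
$$\cK=\bR f_*DR(\cM[*E])[-n],\qquad I^k=R^{k-n}\pi_*DR(\cM),\qquad G^k=R^k\pi_*\cK.$$
By Lemma \ref{fujiki}, $I^k$ and $G^k$ are vector bundles on $\C$ for all $k$. Their formation therefore commutes with passing to fibers.

\begin{prop}\label{local}
For every closed analytic subset $Z\subset X\times\C$,
$$\cH^i_Z(\cK)=0\quad\text{for }i\le n-\dim Z.$$
\end{prop}

\begin{proof}
The statement is local on $X$. Embed an open set $X_0\subset X$ as a closed subspace of a manifold $W$, and let $p:f^{-1}(X_0)\to W$ be the induced projective map. By (T2) and (T4), the de Rham complex of $\Xi(p^b_\dagger\cT[*E])$ is the $b$th perverse cohomology of $\bR j_*L[n]$. This is zero for $b<0$, because $\bR j_*$ is left exact for the perverse $t$-structure. By (T1), $p^b_\dagger\cT[*E]=0$ for $b<0$.

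Thus, over $X_0$, the complex $\cK$ is a finite iterated extension of complexes $DR(\cN)[-n-b]$, with $\cN$ Cohen--Macaulay and $b\ge0$. Now apply Proposition \ref{depth}.
\end{proof}

For $Z=S\times\C$, the proposition gives vanishing only for $i\le c-1$. The next theorem gains one degree.

\begin{thm}\label{vanish}
Let $\cQ=\bR\pi_*\bR\uG_{S\times\C}\,\cK$. Then $\cH^i(\cQ)=0$ for $i\le c$.
\end{thm}

\begin{proof}
There is an exact triangle
\begin{equation}\label{tri}
\cQ\longrightarrow\bR\pi_*\cK\longrightarrow\cA|_\C\xrightarrow{+1}.
\end{equation}
For each $\lambda_0\in\C$, Proposition \ref{local} with $Z=S\times\{\lambda_0\}$ gives
\begin{equation}\label{pt}
\bR\uG_{\{\lambda_0\}}\cQ\simeq\bR\pi_*\bR\uG_{S\times\{\lambda_0\}}\cK\in D^{\ge c+1}.
\end{equation}

By \eqref{tri}, the complex $\cQ|_{\C^*}$ is bounded with coherent cohomology. By (T4), the second map in \eqref{tri} is a quasi-isomorphism on derived fibers at $\lambda=1$. So $\cQ$ vanishes near $1$, by Nakayama's lemma. Since $\C^*$ is connected, the support of $\cQ|_{\C^*}$ is discrete. Near a point $\lambda_0$ of this support we have $\cQ\simeq\bR\uG_{\{\lambda_0\}}\cQ$. Hence \eqref{pt} shows that $\cQ|_{\C^*}\in D^{\ge c+1}$.

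Let $\iota:\C^*\hookrightarrow\C$ be the inclusion. In the triangle
$$\bR\uG_{\{0\}}\cQ\longrightarrow\cQ\longrightarrow\bR\iota_*(\cQ|_{\C^*})\xrightarrow{+1},$$
both outer terms now lie in $D^{\ge c+1}$. So the middle term does as well.
\end{proof}

\begin{cor}\label{fibers}
Let $k\le c-1$. Then $G^k\cong\cG^k|_\C$, and $\cG^k$ is a vector bundle on $\PP^1$. Its fiber at $1$ is $H^k(U,L)$. The natural map from its fiber at $0$ to $H^k_{Dol}(U,V)$ is injective, and is bijective if $k\le c-2$.
\end{cor}

\begin{proof}
The isomorphism follows from \eqref{tri} and the theorem. Applying it to $\overline V$ shows that $\cG^k$ is also locally free at $\infty$. The derived fiber of $\cQ$ is zero at $1$, and lies in $D^{\ge c}$ at $0$. The remaining statements follow by taking derived fibers in \eqref{tri}.
\end{proof}

\section{Pure Hodge Structures and the $\partial\db$-Lemma}\label{s4}

We keep the notation of the previous section.

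\begin{lemma}\label{onto}
If $k\le c-1$, then the natural map $I^k\to G^k$ is surjective.
\end{lemma}

\begin{proof}
By Lemma \ref{fujiki} the cokernel is locally free. So it suffices to consider the fiber at $1$, which is the map
$$\HH^{k-n}(Y,IC_Y(L))\to H^k(U,L).$$
Apply (T3) locally on $X$. It shows that the relative hard Lefschetz theorem holds for $\bR f_*IC_Y(L)$, so this complex is the sum of its shifted perverse cohomology sheaves \cite{De94}. It also shows that the zeroth perverse cohomology is the sum of $IC_X(L)$ and a perverse sheaf supported on $S$. This decomposition is unique, so it holds globally.

It remains to see that $\HH^{k-n}(X,IC_X(L))\to H^k(U,L)$ is surjective. The complex $i_S^!IC_X(L)$ lies in perverse degrees $\ge1$, and hence in ordinary degrees $\ge1-\dim S\ge c+1-n$. Therefore $\HH_S^{k+1-n}(X,IC_X(L))=0$.
\end{proof}

\begin{prop}\label{pure}
If $k\le c-1$, then $\cG^k$ is a direct sum of copies of $\cO_{\PP^1}(k)$.
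\end{prop}

\begin{proof}
Primes will denote the objects attached to the pullback of $V$ to $(Y',E')$.

\underline{Step 1}: Let $H$ be the space of harmonic $k$-forms on $U'$ from (T5). Taking classes gives a map $\phi:H\otimes\cO(k)\to\cG'^k$ on $\PP^1$. Over $\C$ it factors as
$$H\otimes\cO=I'^k\longrightarrow G'^k\longrightarrow\cG'^k.$$
The first map underlies a morphism of mixed twistor structures. Its kernel is therefore pure of weight $k$, so it equals $H_0\otimes\cO$ for a subspace $H_0\subset H$. Its cokernel is locally free, so the fiber at $1$ shows that $H_0=\ker(H\to H^k(U',L'))$.

The second map is an isomorphism near $1$, by (T4) and Nakayama's lemma. On $\C^*$ its source is locally free and its target is coherent, so it is injective there. Thus $\phi$ embeds the bundle
$$\cN=(H/H_0)\otimes\cO(k)$$
in $\cG'^k$ over $\C^*$.

\underline{Step 2}: By (T3) and Deligne's criterion, $\cM$ is a direct summand of the complex $g_\dagger\cM'$. This gives morphisms
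$$DR(\cM)\xrightarrow{\ s\ }\bR g_*DR(\cM')\xrightarrow{\ t\ }DR(\cM),\qquad ts=\mathrm{id},$$
which are the identity over the locus where $g$ is an isomorphism. On $U\times\C^*$ they become morphisms $\cL\to\bR g_*\cL'\to\cL$. Since $U$ and $U'$ are manifolds of the same dimension, $g^{-1}\cL=g^!\cL=\cL'$. By adjunction, each of these two morphisms corresponds to an endomorphism of $\cL'$, and so is determined by its restriction to a dense open set. Therefore $s$ and $t$ induce over $\C^*$ the usual pullback and Gysin maps
$$g^*:\cG^k\to\cG'^k,\qquad g_*:\cG'^k\to\cG^k.$$

\underline{Step 3}: Let $\varrho:I^k\to\cG^k|_\C$ be restriction to $U$. It is surjective by Corollary \ref{fibers} and Lemma \ref{onto}. Over $\C^*$ we have
$$g^*\circ\varrho=\phi\circ s,\qquad g_*\circ\phi=\varrho\circ t.$$
The first identity shows that $g^*$ takes values in $\cN$. Since $s$ and $t$ are defined on all of $\C$, the identities also show that $g^*:\cG^k\to\cN$ and $g_*:\cN\to\cG^k$ extend holomorphically across $0$.

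The objects $H$, $H_0$, $\phi$, $g^*$ and $g_*$ are compatible with conjugation. So the same argument for $\overline V$ extends both maps across $\infty$. Their composition is the identity. Hence $\cG^k$ is a direct summand of $\cN$.
\end{proof}

\begin{thm}\label{main}
For $k\le c-1$, the map $H^k_{BC}(U,V)\to H^k(U,L)$ is bijective and the map $H^k_{BC}(U,V)\to H^k_{Dol}(U,V)$ is injective. The latter is bijective for $k\le c-2$.
\end{thm}

\begin{proof}
We compute $\HH^k(\PP^1,\cA(-k))$ in two ways, in the manner of the Bernstein--Gelfand--Gelfand correspondence.

The sheaves $\cA^i$ are acyclic on $\C$, on $\PP^1\setminus\{0\}$ and on $\C^*$. Laurent expansion gives
$$H^0(\cA^i(-k))=\bigoplus_{0\le l\le i-k}A^i\lambda^l,\qquad H^1(\cA^i(-k))=\bigoplus_{i-k<l<0}A^i\lambda^l.$$
Consider the spectral sequence $E_1^{i,b}=H^b(\cA^i(-k))$. The column $i=k-1$ is zero, and the only term in total degree $k$ is $E_1^{k,0}=A^k$. We have $E_2^{k,0}=A^k\cap\ker D'\cap\ker D''$.

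To compute $d_2$ on $v\lambda^{-1}\in E_1^{k-2,1}$, write
$$(D''+\lambda D')(v\lambda^{-1})=D'v+\lambda^{-1}D''v.$$
The two summands are sections of $\cA^{k-1}(-k)$ on $\C$ and on $\PP^1\setminus\{0\}$, respectively. So $d_2(v\lambda^{-1})=\pm D''D'v$, and
$$\HH^k(\PP^1,\cA(-k))\cong H^k_{BC}(U,V).$$

The other spectral sequence has terms $H^b(\PP^1,\cG^i(-k))$. For $i\le k$ the sheaf $\cG^i(-k)$ is a sum of copies of $\cO(i-k)$, by Proposition \ref{pure}. In this range the terms with $b\ge2$ vanish, and so does $H^1(\cG^{k-1}(-k))$. Therefore the map that sends a form to the class of the constant family is an isomorphism
$$H^k_{BC}(U,V)\xrightarrow{\ \sim\ }H^0(\PP^1,\cG^k(-k)).$$
The bundle $\cG^k(-k)$ is trivial, so this space maps isomorphically onto each fiber. The theorem now follows from Corollary \ref{fibers}.
\end{proof}

\subsection*{Applications}
Let $V=\bigoplus_{a+b=w}V^{a,b}$ be a polarized complex variation of Hodge structure. A form of type $(p-a,q-b)$ with values in $V^{a,b}$ has \emph{total type} $(p,q)$. Then $D'$ and $D''$ have types $(1,0)$ and $(0,1)$. If $F$ is the filtration by the first index, $F^pA^\bullet$ computes the hypercohomology of $F^p(\Omega^\bullet_U\otimes L)$.

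\begin{cor}\label{vhs}
The assertions of Corollary \ref{B} hold. If the variation is real, then $\overline{H^{p,q}}=H^{q,p}$.
\end{cor}

\begin{proof}
The group $H^k_{BC}(U,V)$ is graded by total type. So Theorem \ref{main} gives the decomposition and the assertion about $Gr_F^p$. The symmetry is immediate from the definition of $H^{p,q}$.

For the assertion about $F^p$, choose a bigraded space of closed forms $H^\bullet\subset A^\bullet$ which maps isomorphically onto $\bigoplus_{k\le c-1}H^k_{BC}(U,V)$. Let $B=A^\bullet/H^\bullet$. By Theorem \ref{main}, $H^k(B,D)=0$ for $k\le c-1$, and $H^k(B,D'')=0$ for $k\le c-2$. Since the filtration is finite, the second vanishing gives $H^k(B/F^pB)=0$ for $k\le c-2$. Hence $H^k(F^pB)=0$ for $k\le c-1$, and $F^pH^k\to H^k(F^pA^\bullet)$ is an isomorphism in this range.
\end{proof}

In degrees $k\le c-2$, this recovers the decomposition and the symmetry of \cite{Oh}, \cite{Ar} and \cite{Hi}. The additional degree is exactly what the arguments of \cite{GM} and \cite{Si92} require when $c=3$.

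\begin{cor}
If $c\ge3$, then the local system $L$ and the Higgs bundle $(V,\db_V,\theta)$ have isomorphic formal deformation functors. Their hull is the completion at $0$ of the quadratic cone $\{u\in H^1(U,\End L):[u,u]=0\}$.
\end{cor}

\begin{proof}
Let $\mathfrak g$ be the graded Lie algebra of forms with values in $\End V$. The two functors are governed by $(\mathfrak g,D)$ and $(\mathfrak g,D'')$. Apply Theorem \ref{main} to the conjugate of $\End V$. It shows that a $D'$-closed form of degree at most one is the sum of a $D'$-exact form and a form killed by both $D'$ and $D''$.

It follows that $H^k(\ker D',D'')=H^k_{BC}(U,\End V)$ for $k\le2$. It also follows that $(\ker D',D'')$ maps, as a differential graded Lie algebra, to each of
$$(\mathfrak g,D),\qquad(\mathfrak g,D''),\qquad\big(H^{\le2}(\mathfrak g,D'),0\big).$$
By Theorem \ref{main}, the three maps are bijective on $H^0$ and $H^1$ and injective on $H^2$. Such maps induce isomorphisms of deformation functors \cite[Thm. 2.4]{GM}.
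\end{proof}

\section{Mixed Hodge Modules on Singular Varieties}\label{s5}

In this section we use the Zariski topology. Let $X\subset W=\PP^m$ be a projective variety, let $S\subset X$ be closed of dimension $n_S$, and let $j:U=X\setminus S\hookrightarrow X$. We allow $U$ to be singular. For $M\in MHM(U)$, the filtered de Rham complex is formed on $W\setminus S$. We write $F_\bullet H^i(U,M)$ for Saito's Hodge filtration \cite{Sa88}, \cite{Sa90}.

\begin{thm}\label{mhm}
If $i\le-n_S-1$, then $F_pH^i(U,M)\to\HH^i(U,F_pDR(M))$ is an isomorphism for every $p$.
\end{thm}

\begin{proof}
Let $N=j_+M$, regarded as a complex on $W$. By strictness of the direct image, $F_pH^i(U,M)=\HH^i(W,F_pDR(N))$. So it suffices to show that
$$\HH^i_S(W,F_pDR(N))=0\quad\text{for }i\le-n_S.$$

For the graded pieces we argue by duality, as in \cite{KS} and \cite{Hi}. The complex $N$ has cohomology in degrees $\ge0$, so $Gr^F_{-p}DR(\mathbb DN)\in D^{\le0}_{coh}(\cO_W)$. Saito's duality isomorphism
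$$Gr^F_pDR(N)\simeq\bR\cH om\big(Gr^F_{-p}DR(\mathbb DN),\omega_W[m]\big)$$
shows that $Gr^F_pDR(N)$ is locally a complex of free modules in degrees $\ge-m$. Hence $\HH^i_S(W,Gr^F_pDR(N))=0$ for $i<-n_S$ and all $p$. Local cohomology commutes with direct limits, so the same vanishing holds for $DR(N)/F_pDR(N)$.

On the other hand, the complex of $\mathcal D$-modules underlying $N$ is a derived direct image from $W\setminus S$. Thus $\bR\Gamma_S(W,DR(N))=0$, and
$$\HH^i_S(W,F_pDR(N))\cong\HH^{i-1}_S\big(W,DR(N)/F_pDR(N)\big)=0\quad\text{for }i\le-n_S.\qedhere$$
\end{proof}

\section{Non-Degeneration outside the Range}\label{s6}

In this section the coefficients are constant, and $F$ is the filtration of smooth forms by holomorphic degree. If $B$ is a compact K\"ahler manifold, then multiplication by harmonic forms on $B$ gives a K\"unneth isomorphism on $E_1$. Hence it gives an isomorphism of spectral sequences
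\begin{equation}\label{kunneth}
E_r(U\times B)\cong E_r(U)\otimes H^{\bullet,\bullet}(B).
\end{equation}
We first construct a nonzero $d_r$ in dimension $r$. We then move it to the other bidegrees without enlarging the boundary.

\subsection*{A Differential of Maximal Length}
Let $P=x_0^e+\cdots+x_r^e$, and let $Q(x)$ be a general form of degree $e+1$. Define
$$U_r=\{[x:z]\in\PP^{r+1}: zP(x)+Q(x)=0,\ x\ne0\}.$$
This is a projective hypersurface with one point removed. It is smooth because $P=0$ and $Q=0$ meet transversally. For pole order spectral sequences, the failure of $E_2$-degeneration at singularities that are not weighted homogeneous is studied in \cite{DSt} and \cite{DS}. We will need the last possible differential to be nonzero.

\begin{prop}\label{long}
For $e\gg0$ there is an exact algebraic $r$-form $\eta$ on $U_r$ which has no primitive in $F^1$. Consequently $d_r:E_r^{0,r-1}\to E_r^{r,0}$ is nonzero.
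\end{prop}

\begin{proof}
If $\eta=d\alpha$, then $d_r[\alpha]=[\eta]$, and this class vanishes exactly when $\eta$ has a primitive in $F^1$. So the first statement implies the second. If $r=1$, take the differential of a nonconstant function on the affine curve $U_1$. Assume now that $r\ge2$. We work in the chart $z=1$, and put $h=P+Q$ and $dx=dx_0\wedge\cdots\wedge dx_r$.

\underline{Step 1}: For a polynomial $\psi$ of degree less than $e-2r$, the residue $\eta_\psi$ of $\psi\,dx/h$ is regular on $U_r$. These polynomials form a space of dimension $\binom{e-r}{r+1}$. On the other hand, $U_r$ is obtained by blowing up $\PP^r$ along $P=Q=0$ and removing the strict transform of $P=0$. So $b_r(U_r)=O(e^r)$. For $e\gg0$ there is therefore a $\psi\ne0$ such that $\eta=\eta_\psi$ is exact. We suppose that $\eta$ has a primitive in $F^1$, and derive a contradiction.

\underline{Step 2}: Let $W=\C^{r+1}\setminus\{0\}$ and $Z=W\cap\{h=0\}$. Consider the residue sequence
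$$0\to\Omega_W^{\ge2}\to\Omega_W^{\ge2}(\log Z)\to\Omega_Z^{\ge1}[-1]\to0.$$
The middle complex is quasi-isomorphic to the pole order complex $[h^{-1}\Omega^2_W\to\cdots\to h^{-r}\Omega^{r+1}_W]$ by \cite[II.3.13]{De70}. We have $H^b(W,\cO)=0$ for $0<b<r$. Thus $\HH^{r+1}$ of the pole order complex, and of $\Omega_W^{\ge2}$, is computed by global sections. By Hartogs' theorem and the Poincar\'e lemma, $\HH^{r+1}(W,\Omega_W^{\ge2})=0$. Since $\eta$ vanishes in $\HH^r(Z,\Omega_Z^{\ge1})$, we conclude that
\begin{equation}\label{prim}
\psi\,dx/h\in d\big(h^{-(r-1)}\Omega^r(\C^{r+1})\big).
\end{equation}

\underline{Step 3}: Give $x_i$ and $dx_i$ degree one, and let $\xi$ be the Euler vector field. Then $\xi h=eh+Q$. For a homogeneous $(r+1)$-form $\omega$ of degree $\delta$,
$$d\Big(\frac{\iota_\xi\omega}{h^k}\Big)=(\delta-ke)\frac{\omega}{h^k}-k\frac{Q\omega}{h^{k+1}}.$$
Let $\psi_a$ be the part of $\psi$ of degree $a$. Apply the formula to $\omega=Q^{k-1}\psi_a\,dx$ for $k=1,\dots,r-1$. In each case $\delta-ke=a+r+k-e<0$. So \eqref{prim} gives a holomorphic $r$-form $\gamma$ and nonzero constants $c_a$ such that
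\begin{equation}\label{theta}
\Theta:=\sum_a c_aQ^{r-1}\psi_a\,dx=h\,d\gamma-(r-1)\,dh\wedge\gamma.
\end{equation}
If $a$ is the least index with $\psi_a\ne0$, then $\ord\Theta=(r-1)e+a+2r<re$.

We claim that $Q^{r-1}\psi_a$ is nonzero in the Jacobian ring $J=\C[x]/(x_0^{e-1},\dots,x_r^{e-1})$. As in \cite{St}, we identify $J$ with the cohomology ring of $(\PP^{e-2})^{r+1}$. We have $J_a=\C[x]_a$ and
$$2a+(e+1)(r-1)\le(r+1)(e-2).$$
By the hard Lefschetz theorem, multiplication by $Q^{r-1}$ is injective on $J_a$ when $Q=(x_0+\cdots+x_r)^{e+1}$. This is an open condition on $Q$, so it holds for general $Q$ and all $a<e-2r$. This proves the claim.

\underline{Step 4}: Put $k=r-1$. Every solution $\gamma$ of \eqref{theta} satisfies $\ord\gamma\le\ord\Theta-e<ke$. Choose one of maximal order $\delta$, and let $\gamma_\delta$ be its lowest term. The part of degree $\delta+e$ on the right side of \eqref{theta} is $P\,d\gamma_\delta-k\,dP\wedge\gamma_\delta$. Its coefficient lies in the Jacobian ideal of $P$, so it is not the lowest term of $\Theta$. Hence it is zero.

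Thus $\gamma_\delta/P^k$ is closed, and homogeneous of degree $\delta-ke\ne0$. By Cartan's formula,
$$\gamma_\delta/P^k=d(\beta_1/P^k),\qquad\text{where }\beta_1=\iota_\xi\gamma_\delta/(\delta-ke).$$
Comparing poles gives $dP\wedge\beta_1\equiv0\pmod P$. The Jacobian ideal has depth $r$ on $\C[x]/(P)$, so the Koszul complex $(\Omega^\bullet/P\Omega^\bullet,dP\wedge)$ is exact in degree $r-1$. We can therefore write
$$\beta_1=dP\wedge\beta_2+P\beta_3,$$
with $\beta_2$ and $\beta_3$ homogeneous of degree $\delta-e$.

If $k=1$, this degree is negative. Then $\gamma_\delta=0$, a contradiction. If $k\ge2$, put $\beta=\beta_3+d\beta_2/(k-1)$. Then $\gamma_\delta/P^k=d(\beta/P^{k-1})$. So $\gamma-h^kd(\beta/h^{k-1})$ is a solution of \eqref{theta} of order greater than $\delta$, which is again a contradiction.
\end{proof}

\subsection*{Changing the Bidegree}
A product $U_r\times B$ has the shifted differentials we want, but its boundary has codimension only $r$. We will embed it in a manifold whose boundary is a point, in such a way that the relevant forms extend.

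\begin{prop}\label{shift}
Let $0\le a,b\le m$ and $a+b\ge m$. There is a projective variety $X^+$ of dimension $r+m$ and a point $v\in X^+$ such that $U^+=X^+\setminus\{v\}$ is smooth and $d_r$ is nonzero on $E_r^{a,\,r-1+b}(U^+)$.
\end{prop}

\begin{proof}
By Proposition \ref{long} we may assume $m\ge1$.

\underline{Step 1}: We choose a primitive of $\eta$ with controlled poles. The sets $\{x_i\ne0\}$ form an affine cover of $U_r$. By the algebraic de Rham theorem, $\eta$ is the coboundary of an algebraic \v Cech--de Rham cochain for this cover. Glue this cochain with a partition of unity pulled back from $\PP^r$. The result is a smooth form $\alpha$ with $d\alpha=\eta$.

Over $\{x_i\ne0\}$, the form $\alpha$ is a polynomial in $z/x_i$ and $d(z/x_i)$, whose coefficients are smooth forms pulled back from $\{x_i\neq0\}\subset\PP^r$. So there is an integer $M$ with the following property: after any substitution $z=z'/t$ with $z'$ and $t$ holomorphic, the form $t^M\alpha$ is smooth across $t=0$.

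\underline{Step 2}: Let $C$ be a smooth projective curve of genus greater than $M$, and let $y\in C$. Put $B=C^m$. Let $N$ be the external tensor product of $m$ copies of $\cO_C(y)$, with its canonical section $t=t_1\cdots t_m$. Let $T$ be the total space of $\cO(1)\boxtimes N$ over $\PP^r\times B$, with tautological section $z'$. The line bundle is ample, so $T$ is the complement of the vertex $v$ in a projective cone. Consider the irreducible hypersurface
$$\Gamma=\{z'P+tQ=0\}\subset T.$$
Where $t\ne0$, the substitution $z=z'/t$ identifies it with an open subset of $U_r\times B$. Where $t=0$ and $z'\ne0$, it is smooth because $P=0$ is smooth. So its singularities lie in the compact set $\{z'=t=0\}$.

Blow up the ideal $(z',t)$ on $\Gamma$. The chart on which $t$ generates this ideal is $U_r\times B$. Then resolve the remaining singularities, and call the result $U^+$. All the centers lie over a compact subset of $\Gamma$. Hence $U^+$ is the complement of $v$ in a projective variety $X^+$, and it contains $U_r\times B$ as a dense open subset.

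\underline{Step 3}: Write $(a,b)$ as a sum of $m$ terms, each equal to $(1,0)$, $(0,1)$ or $(1,1)$. According to the $i$th term, choose a closed form $\beta_i$ on $C$ as follows.
\begin{itemize}
\item For $(1,0)$, take a nonzero holomorphic form which vanishes to order $M$ at $y$.
\item For $(0,1)$, take a nonzero antiholomorphic form, and subtract an exact form so that the result vanishes near $y$.
\item For $(1,1)$, take a $2$-form with nonzero integral which vanishes near $y$.
\end{itemize}
The product $\beta=\beta_1\wedge\cdots\wedge\beta_m$ is a closed form in $F^a$ on $B$. Its class in $H^b(B,\Omega^a_B)$ is nonzero, and locally it is $t^M$ times a smooth form.

By Step 1, $\alpha\wedge\beta$ extends smoothly to $U^+$. It lies in $F^a$, and its differential $\eta\wedge\beta$ lies in $F^{a+r}$. So it defines a class in $E_r^{a,r-1+b}(U^+)$. The image of this class under $d_r$ restricts on $U_r\times B$ to $[\eta]\otimes[\beta]$. This is nonzero by \eqref{kunneth} and Proposition \ref{long}.
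\end{proof}

\begin{thm}\label{sharp}
Fix $2\le c\le n$ and $r\ge1$. The differential $d_r$ is nonzero on $E_r^{p,q}(U)$ for some $U$ as in Setting \ref{set} if and only if $p+q\ge c-1$, $0\le p\le n-r$ and $r-1\le q\le n-1$. In that case $X$ can be taken to be projective.
\end{thm}

\begin{proof}
If $p+q\le c-2$, then by Corollary \ref{vhs} every class in $E_1^{p,q}$ is represented by a closed form of type $(p,q)$. So all differentials vanish on it. If $q=n$ and $U$ is not compact, then $E_1^{p,n}=0$ by Malgrange's vanishing theorem. If $U$ is compact, it is a manifold in class $\mathcal C$, and the spectral sequence degenerates. In the remaining excluded cases, the source or the target of $d_r$ is zero for reasons of degree.

Conversely, assume the inequalities hold. Put
$$m=\max(c-r,0),\qquad a=\min(p,m),\qquad b=\min(q-r+1,m).$$
Then $a+b\ge m$. Let $U^+$ be given by Proposition \ref{shift}, and let $\Lambda$ be an abelian variety of dimension $n-r-m$. The numbers $p-a$ and $q-r+1-b$ both lie between $0$ and $\dim\Lambda$. By \eqref{kunneth}, $d_r$ is nonzero on $E_r^{p,q}(U^+\times\Lambda)$. The boundary of $U^+\times\Lambda$ in $X^+\times\Lambda$ has codimension $r+m\ge c$.
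\end{proof}

\begin{rmk}
For $r=1$, the theorem gives in any degree $k$ with $c-1\le k\le2n-2$ a form $u$ such that $\db u=0$ and $\partial u$ is not $\db$-exact. The Dolbeault class of $u$ does not come from $H^k_{BC}$. Moreover, $\partial u=du$ is a nonzero element of $H^{k+1}_{BC}$ which vanishes in $H^{k+1}(U,\C)$, and its conjugate vanishes in $H^{k+1}_{Dol}$. So each of the three bounds in Theorem \ref{main} is optimal, for every $n$ and $c$.
\end{rmk}

\end{document}
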